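\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\FCP}{\mathrm{FCP}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\Lev}{\mathrm{Lev}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Fcal}{F_{\mathrm{cal}}}
\newcommand{\Pcal}{P_{\mathrm{cal}}}

\title{Sharp calibration sizes for treating\\ conformal $p$-values as independent}
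\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conformal $p$-values of $m$ test points are dependent, because they share a calibration sample of size $n$. The effect of this dependence has mostly been examined one procedure at a time. We determine its worst case over \emph{all} procedures that are valid for independent $p$-values, and find three sharp thresholds. False discovery rate (FDR) guarantees carry over if and only if $n\gg m$. Guarantees on monotone functionals of the false coverage proportion, which include closed testing, carry over if and only if $n\gg m\sqrt{\log m}$. Arbitrary error guarantees carry over if and only if $n\gg m\log m$, and we give the exact limiting error at this threshold. Each sufficient condition comes from an explicit finite-sample bound. For the FDR we also compute the exact worst case when $m$ is unrestricted: once the largest $p$-values are rounded up to $1$, no procedure loses more than a factor close to $\pi^2/6$, and this constant is optimal. The finite-sample FDR bound extends to weighted conformal $p$-values with misspecified weights.
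\end{abstract}

\noindent\textbf{Keywords:} conformal inference, convex minorant, false discovery rate, multiple testing, P\'olya urn, Stein's method.

\section{Introduction}

\subsection{Background}

Split conformal inference turns any score into a valid $p$-value by ranking a test point among $n$ calibration points \citep{vovk2005}. When $m$ test points are ranked against the same sample, their $p$-values are dependent, whereas much of multiple testing is built for independence. Some methods survive this dependence, such as the Benjamini--Hochberg (BH) procedure \citep{BH1995}. Others do not, such as Fisher's combination test \citep{bates2023}.

\citet{gazin2024} measured the effect as $n,m\to\infty$ for two quantities: the false coverage proportion (FCP) and the false discovery proportion (FDP) of BH. For both, the limit law agrees with the one for independent $p$-values exactly when $n/m\to\infty$. This leaves two general questions. Is there a guarantee that covers every procedure at once? And is $n\gg m$ the point from which the dependence can be ignored?

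\subsection{Aim and contributions}

We take an arbitrary method whose error is at most $\alpha$ for independent $p$-values, apply it unchanged to conformal $p$-values, and ask how large its error can be. The answer depends on the type of guarantee and is summarised in Table~\ref{tab}.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|}
\hline
Guarantee & Bound for all $n,m$ (with $N=n+1$) & Worst case $\to\alpha$ iff\\
\hline
FDR & $\big(\sqrt\alpha+\sqrt{2m/N}\big)^2$ & $n\gg m$\\
Monotone event of the nulls & $\alpha+(m/N)\big(\sqrt{2\log m}+13\big)$ & $n\gg m\sqrt{\log m}$\\
Any loss in $[0,1]$ & $\big(\sqrt\alpha+\sqrt{m\log(N)/N}\big)^2$ & $n\gg m\log m$\\
\hline
\end{tabular}
\caption{Worst-case error on conformal $p$-values, over all methods with error at most $\alpha$ under independence. The last column refers to $n,m\to\infty$ with $\alpha$ fixed.}\label{tab}
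\end{table}

\noindent In detail, the results are as follows.
\begin{enumerate}
\item Every monotone functional of the FCP process has the same law as for i.i.d.\ uniform $p$-values, up to an error of order $(m/n)\sqrt{\log m}$ (Theorem~\ref{th:mon}). The logarithm is necessary (Theorem~\ref{th:monlow}), so $n\gg m$ does not suffice in general.
\item Every procedure that controls the FDR under independence exceeds its level by $O(\sqrt{m/n})$ at most, and this order is attained (Theorem~\ref{th:fdr}). No structure, such as monotonicity or a step-up form, is assumed.
\item For each $n$ we give the exact supremum of the FDR over all such procedures and all $m$ (Theorem~\ref{th:exact}). For large $n$ and small $\alpha$ it is about $(\pi^2/6)\alpha\log(1/\alpha)$. It drops to about $(\pi^2/6)\alpha$ if the largest $p$-values are rounded up to $1$.
\item The FDR bound extends to distribution shift. An error in the weights costs a multiplicative factor (Theorem~\ref{th:weight}).
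\item Over all error criteria, the worst case converges to $\Phi(\Phi^{-1}(\alpha)+\sqrt\lambda)$ when $m\log(m)/n\to\lambda$ (Theorem~\ref{th:all}).
\end{enumerate}
The logarithms come from the number of faces of a convex minorant. The FDR escapes them for a specific reason: slightly anti-conservative nulls can be viewed as valid nulls mixed with a small fraction of novelties, and an FDR procedure already has to cope with those (Proposition~\ref{prop:robust}).

\subsection{Relation to previous work}

Exact FDR control with conformal $p$-values is known for BH \citep{bates2023,mary2022} and for several adaptive versions of it \citep{bates2023,marandon2024,gao2026}, each through an argument that uses the form of the procedure. \citet{bao2024} point out that a shared calibration sample may break online FDR control. For weighted $p$-values, \citet{jin2023} design a valid procedure, and \citet{lim2026} shows that BH can exceed its level and bounds the excess. \citet{li2026} compute the worst case of BH over conditionally i.i.d.\ models. We fix the conformal model and take the worst case over procedures, so our bounds do not replace the sharper ones available for particular procedures.

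The closest general result is due to \citet{bates2023}. They enlarge the $p$-values by means of a confidence band, after which any method for independent $p$-values is valid outside an event of prescribed probability. Here the $p$-values are left unchanged, apart from the optional rounding in Theorem~\ref{th:exact}, and the upper bounds come with matching lower bounds.

The joint law of the null $p$-values is that of a P\'olya urn \citep{gazinBR2024}. It can be used to calibrate a given statistic directly \citep{magnani2023,song2026}. The usual coupling of the urn with an i.i.d.\ sample requires $n\gg m^2$. The weak convergence in \citet{gazin2024} requires only $n\gg m$, but it concerns fixed continuous functionals. To our knowledge, the thresholds of Table~\ref{tab} are new.

Several tools are borrowed. The description of convex minorants by random permutations is due to \citet{sparre1954} and \citet{spitzer1956}; see \citet{abramson2011}. The statistic behind Theorem~\ref{th:monlow} and its limit under independence go back to \citet{groeneboom1983}. Theorem~\ref{th:mon} uses the generator form of Stein's method \citep{barbour1988}, and Theorem~\ref{th:all} uses a least favourable pair in the spirit of \citet{huber1973}. A multiplicative robustness bound of the kind of Proposition~\ref{prop:robust} was proved for the knockoff filter by \citet{barber2020}.

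\section{Preliminaries}

\subsection{Conformal setting}

Write $[m]=\{1,\dots,m\}$ and $N=n+1$. We have calibration scores $S_1,\dots,S_n$, test scores $T_1,\dots,T_m$ and a set $\cH_0\subset[m]$ of nulls. The remaining test points are novelties. The conformal $p$-values are
\[
p_i=\frac1N\Big(1+\sum_{k\in[n]}\ind{S_k\ge T_i}\Big),\qquad i\in[m].
\]

\begin{assumption}\label{as:1}
The variables $S_k$, $k\in[n]$, and $T_i$, $i\in\cH_0$, are i.i.d.\ with a continuous c.d.f.\ $\Fcal$. The vector $(T_i)_{i\notin\cH_0}$ is independent of them and otherwise arbitrary.
\end{assumption}

In the prediction setting $\cH_0=[m]$, and the $i$-th prediction set at level $t$ fails to cover exactly when $p_i\le t$. The FCP process is thus $\FCP(t)=m^{-1}\sum_i\ind{p_i\le t}$.

Let $U_i=1-\Fcal(T_i)$ be the oracle $p$-values. Let $V_1<\dots<V_n$ be the ordered values of $1-\Fcal(S_k)$, with $V_0=0$ and $V_N=1$, and let $F_n$ be the empirical c.d.f.\ of $V_1,\dots,V_n$. Denote by $\cG$ the $\sigma$-field of the calibration and novelty scores. Given $\cG$, the novelty $p$-values are constants and the null $p$-values are i.i.d.\ with c.d.f.
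\begin{equation}\label{eq:Fhat}
\widehat F(t)=V_{\lfloor Nt\rfloor},\qquad t\in[0,1].
\end{equation}
We may take $V_k=\Gamma_k/\Gamma_N$, where $\Gamma_k$ is the sum of the first $k$ terms of an i.i.d.\ standard exponential sequence. We also use the non-decreasing map
\begin{equation}\label{eq:h}
h(x)=(Nx-1)_+/n .
\end{equation}
It satisfies $h(p_i)=F_n(U_i)$ almost surely. The image of the uniform law under $h$ is within $1/N$ of the uniform law in total variation. Maps such as $h$ act on vectors coordinatewise, and monotonicity on $[0,1]^m$ is also meant coordinatewise.

\subsection{Worst-case errors}

For $\cH\subset[m]$, let $\cP(\cH)$ be the set of laws of vectors $q\in[0,1]^m$ with independent coordinates such that $\P(q_i\le t)\le t$ for all $t\in[0,1]$ and $i\in\cH$. Put $\FDP(\cR,\cH)=|\cR\cap\cH|/(|\cR|\vee1)$.

An \emph{$\alpha$-FDR procedure} is a measurable, possibly randomised, map $q\mapsto\cR(q)\subset[m]$ such that $\E\,\FDP(\cR(q),\cH)\le\alpha$ for every $\cH$ and every law in $\cP(\cH)$. This is the usual guarantee under independence. It holds for BH, for Storey's procedure \citep{storey2004}, and for online rules such as LORD++ and SAFFRON run up to time $m$ \citep{ramdas2017,ramdas2018}.

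Fix $\alpha\in(0,1)$. The following suprema are also taken over all score distributions satisfying Assumption~\ref{as:1}.
\begin{itemize}
\item $\FDR^*_{n,m}$ is the supremum of $\E\,\FDP(\cR(p),\cH_0)$ over $\cH_0$ and over $\alpha$-FDR procedures.
\item $\Lev^*_{n,m}$ is the supremum of $\E\varphi(p)$, for $\cH_0=[m]$, over measurable non-increasing $\varphi:[0,1]^m\to[0,1]$ with $\E\varphi(U)\le\alpha$.
\item $\Err^*_{n,m}$ is the supremum of $\E L(p)$ over $\cH_0$ and over measurable $L:[0,1]^m\to[0,1]$ with $\E L(q)\le\alpha$ for every law in $\cP(\cH_0)$.
\end{itemize}
All three are at least $\alpha$. They are non-decreasing in $m$, since coordinates can be ignored. Finally, $\Phi$ is the standard Gaussian c.d.f.\ and $\Psi_\alpha(x)=\Phi(\Phi^{-1}(\alpha)+x)$, with $\Psi_\alpha(\infty)=1$.

\section{Results for conformal prediction}\label{sec:pred}

In this section $\cH_0=[m]$, so that $U$ is uniform on $[0,1]^m$.

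\subsection{Main results}

\begin{theorem}\label{th:mon}
Under Assumption~\ref{as:1}, for all $n,m\ge1$ and every measurable non-increasing $\varphi:[0,1]^m\to[0,1]$,
\[
|\E\varphi(p)-\E\varphi(U)|\le\Delta_{n,m}:=\frac mN\big(\sqrt{2\log m}+13\big).
\]
\end{theorem}

Theorem~\ref{th:mon} is proved in Section~\ref{pf:mon}. It remains true if the $n+m$ scores are only exchangeable without ties, since the law of $p$ is then the same \citep[Proposition~2.2]{gazinBR2024}. The next result shows that the logarithm cannot be removed.

\begin{theorem}\label{th:monlow}
If $n,m\to\infty$ and $m\sqrt{\log m}/n\to\lambda\in[0,\infty]$, then
\[
\liminf\Lev^*_{n,m}\ge\Psi_\alpha(\lambda/\sqrt3).
\]
Consequently, as $n,m\to\infty$, $\Lev^*_{n,m}\to\alpha$ if and only if $m\sqrt{\log m}/n\to0$.
\end{theorem}

Theorem~\ref{th:monlow} is proved in Section~\ref{pf:monlow}, with an explicit symmetric test. For $n\sim m(\log m)^{1/4}$, the FCP process has the same weak limit as under independence \citep{gazin2024}. Yet a monotone test of level $\alpha$ under independence then rejects with probability tending to one. The test adds up a small excess of variance over about $\log m$ scales near $0$ and $1$, which weak convergence does not detect.

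\subsection{Applications}

\begin{corollary}
Let $\Upsilon$ be a measurable real functional of c.d.f.'s with $\Upsilon(F)\le\Upsilon(F')$ whenever $F\le F'$. Let $\mathbb F_m$ be the empirical c.d.f.\ of $U$. Then
\[
\sup_{x\in\mathbb R}\big|\P(\Upsilon(\FCP)>x)-\P(\Upsilon(\mathbb F_m)>x)\big|\le\Delta_{n,m}.
\]
\end{corollary}

This is Theorem~\ref{th:mon} for an indicator function. It covers every one-sided confidence band for the FCP, and the one-sided higher criticism and Berk--Jones statistics.

Theorem~\ref{th:mon} can also be applied to the nulls alone when novelties are present. Consider closed testing \citep{goeman2011} in which each $\cH\subset[m]$ is tested by a non-increasing function of $(p_i)_{i\in\cH}$ that has level $\alpha$ under independence. The resulting simultaneous FDP bounds can fail only if $\cH_0$ is rejected. They therefore hold with probability at least $1-\alpha-\Delta_{n,m}$.

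\section{Results for novelty detection}\label{sec:nov}

\subsection{Main results}

We start with a robustness property of FDR control that does not involve calibration. For a c.d.f.\ $F$ on $[0,1]$, set
\[
a(F)=\sup_{0<t\le1}\frac{F(t)}t,\qquad b(F)=\inf_{0\le t<1}\frac{1-F(t)}{1-t},\qquad \Lambda(F)=\frac{a(F)}{b(F)}\in[1,\infty].
\]

\begin{proposition}\label{prop:robust}
Let $\cR$ be an $\alpha$-FDR procedure. If $q$ has independent coordinates and $q_i$ has c.d.f.\ $F$ for $i\in\cH$, then $\E\,\FDP(\cR(q),\cH)\le\alpha\Lambda(F)$.
\end{proposition}

\begin{theorem}\label{th:fdr}
For all $n,m\ge1$,
\[
\FDR^*_{n,m}\le\alpha+2\sqrt{2\alpha m/N}+m/N .
\]
Conversely, there is $c_\alpha>0$ such that, if $n\to\infty$ and $m/n\to r\in(0,\infty]$, then
\[
\liminf\FDR^*_{n,m}\ge\alpha+c_\alpha\sqrt{r\wedge1}.
\]
\end{theorem}

These two results are proved in Sections~\ref{pf:robust} and~\ref{pf:fdr}. They show that the condition $n\gg m$, found by \citet{gazin2024} for the limit law of BH, is the exact condition for the validity of all FDR procedures.

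The upper bound is uninformative when $m\ge N$, but the FDR does not deteriorate indefinitely. For $J\in[n]$, let $p_i^{(J)}=p_i$ if $p_i\le1-J/N$, and $p_i^{(J)}=1$ otherwise. Note that $p^{(1)}=p$. Define $\FDR^{*,J}_{n,m}$ as $\FDR^*_{n,m}$ with $p^{(J)}$ in place of $p$. With $\Gamma'_j=\Gamma_N-\Gamma_{N-j}$, put
\[
\Lambda_{n,J}=\frac{\max_{k\in[N-J]\cup\{N\}}\Gamma_k/k}{\min_{J\le j\le N}\Gamma'_j/j}.
\]

\begin{theorem}\label{th:exact}
For all $n\ge1$ and $J\in[n]$,
\begin{equation}\label{eq:exact}
\sup_{m\ge1}\FDR^{*,J}_{n,m}=\E\big[1\wedge\alpha\Lambda_{n,J}\big].
\end{equation}
Let $\omega,\omega'$ be independent uniform variables on $(0,1)$ and $A=\log(1/\omega)/(1-\omega)$.
\begin{itemize}
\item[(i)] If $J\ge10$, then \eqref{eq:exact} is at most $(\pi^2/6+5/\sqrt J)\,\alpha$.
\item[(ii)] If $J\to\infty$ with $J\le N/2$, then \eqref{eq:exact} tends to $\E[1\wedge\alpha A]$. As $\alpha\to0$, this limit is equivalent to $(\pi^2/6)\alpha$.
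\item[(iii)] If $J=1$ and $n\to\infty$, then \eqref{eq:exact} tends to $\E[1\wedge\alpha A/\omega']$. As $\alpha\to0$, this limit is equivalent to $(\pi^2/6)\alpha\log(1/\alpha)$.
\end{itemize}
\end{theorem}

Theorem~\ref{th:exact} is proved in Section~\ref{pf:exact}. The supremum is approached by a procedure of Storey's type whose parameters are chosen from other $p$-values.

Part (i) gives a general recipe. Round up the $p$-values above $1-J/N$, and run any procedure designed for independence at level $\alpha/(\pi^2/6+5/\sqrt J)$. Its FDR is then at most $\alpha$, however many points are tested. By (ii) the constant $\pi^2/6$ is optimal, and by (iii) no constant works without the rounding.

\subsection{Weighted case}

Let $Z_1,\dots,Z_n$ be the calibration points and $Z_{n+1},\dots,Z_{n+m}$ the test points. For a fixed score function $S$, put $S_k=S(Z_k)$ and $T_i=S(Z_{n+i})$. Given a fixed weight function $w$, the weighted $p$-values \citep{tibshirani2019,jin2023} are
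\[
p^w_i=\frac{w(Z_{n+i})+\sum_{k\in[n]}w(Z_k)\ind{S_k\ge T_i}}{w(Z_{n+i})+\sum_{k\in[n]}w(Z_k)},\qquad\text{with }0/0=1 .
\]

\begin{assumption}\label{as:2}
The calibration points and the null test points are independent, with laws $\Pcal$ and $P_0$ respectively, and the family of novelties is independent of them. The score has a continuous c.d.f.\ under $\Pcal$. We have $0\le w\le B$ and $\int w\,d\Pcal=1$. The law $P_0$ has a density with respect to $P^w=w\cdot\Pcal$ that takes values in $[b,a]\subset(0,\infty)$.
\end{assumption}

\begin{theorem}\label{th:weight}
Under Assumption~\ref{as:2}, every $\alpha$-FDR procedure satisfies
\[
\E\,\FDP(\cR(p^w),\cH_0)\le\frac ab\Big(\sqrt\alpha+4\sqrt{Bm/n}\Big)^2 .
\]
\end{theorem}

Theorem~\ref{th:weight} is proved in Section~\ref{pf:weight}. Oracle weights correspond to $a=b=1$. For weights estimated on separate data, the result applies conditionally on those data.

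\subsection{Arbitrary error criteria}

\begin{theorem}\label{th:all}
For all $n,m\ge1$,
\[
\Err^*_{n,m}\le\Big(\sqrt\alpha+\sqrt{m\log(N)/N}\Big)^2 .
\]
If $n,m\to\infty$ and $m\log(m)/n\to\lambda\in[0,\infty]$, then $\Err^*_{n,m}\to\Psi_\alpha(\sqrt\lambda)$.
\end{theorem}

Theorem~\ref{th:all} is proved in Section~\ref{pf:all}. The threshold is higher than in Section~\ref{sec:pred} because the $p$-values of novelties can reveal how the calibration sample has deviated.

\begin{remark}
The loss used for the lower bound is a test of whether a fixed set of test points contains a novelty. It reads the other $p$-values and is valid under independence whatever their laws. So $\Psi_\alpha(\sqrt\lambda)$ is also the limiting worst-case non-coverage of simultaneous FDP bounds.
\end{remark}

\section{Proofs}

The classical facts that we use are collected in the appendices.

\subsection{Proofs for Section~\ref{sec:pred}}

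The urn creates ties between $p$-values. We first bound the effect of one tie on a monotone function, and then add up these effects along a monotone Markov chain. Let $\mathcal C$ be the class of symmetric, non-increasing, continuously differentiable functions $[0,1]^m\to[0,1]$.

\subsubsection{The effect of one tie}

Let $\mathcal O=\{0\le x_1\le\dots\le x_m\le1\}$ and $x_0=0$. For $x\in\mathcal O$ with $x_1>0$, let $0=j_0<\dots<j_K=m$ be the vertices of the greatest convex minorant of $j\mapsto x_j$ on $\{0,\dots,m\}$. Its face $c\in[K]$ has length $\ell_c=j_c-j_{c-1}$ and increment $G_c=x_{j_c}-x_{j_{c-1}}$. Taking for $x$ the ordered version of $U$, define
\[
\zeta_c=\frac{\ell_c(\ell_c-1)}{mG_c},\qquad Y=\sum_c\zeta_c-(m-1).
\]

\begin{proposition}\label{prop:tie}
Let $m\ge2$, $\psi\in\mathcal C$ and $\sigma^2=\Var\,\psi(U)$. Then
\[
(m-1)\big(\E\psi(U_1,U_1,U_3,\dots,U_m)-\E\psi(U)\big)\le\E[\psi(U)Y]\le\sigma\sqrt{2\log m+5}+5\sigma^{2/3}.
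\]
\end{proposition}

\begin{proof}
\emph{First inequality.} The repeated value has a uniform rank among the $m-1$ distinct ones. Hence
\begin{equation}\label{eq:facets}
m(m-1)\,\E\psi(U_1,U_1,U_3,\dots,U_m)=m!\sum_{i=1}^{m-1}\int_{\mathcal O\cap\{x_i=x_{i+1}\}}\psi\,dx_{-i},
\end{equation}
where $dx_{-i}$ is Lebesgue measure on the coordinates other than $x_i$. When $x_1>0$ the minorant is strictly increasing, so $x_i=x_{i+1}$ implies that $i$ is not a vertex.

Fix the vertices $(j_c)$ and their values $(x_{j_c})$. The other coordinates then range over a product of polytopes, one for each face with $\ell_c\ge2$. Consider such a face, with length $\ell$, increment $G$ and chord $y_i^*=x_{j_{c-1}}+iG/\ell$. Its polytope is
\[
P=\{(y_1,\dots,y_{\ell-1}):\ y_1\le\dots\le y_{\ell-1}\le y_\ell:=x_{j_c},\ \ y_i\ge y_i^*\text{ for all }i\}.
\]
Apply the divergence theorem on $P$ to the field $(y-y^*)\psi$, with all other coordinates fixed. The flux through $\{y_i=y_i^*\}$ vanishes. On $\{y_i=y_{i+1}\}$, the normal component of $y-y^*$ times the surface element equals $(y^*_{i+1}-y^*_i)\,dy_{-i}=(G/\ell)\,dy_{-i}$. Therefore
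\[
\frac G\ell\sum_{i=1}^{\ell-1}\int_{P\cap\{y_i=y_{i+1}\}}\psi\,dy_{-i}
=\int_P\big[(\ell-1)\psi+(y-y^*)\cdot\nabla_y\psi\big]\,dy\le(\ell-1)\int_P\psi\,dy,
\]
because $y\ge y^*$ and $\psi$ is non-increasing. Multiply by $\ell/G$, integrate over the other coordinates, and sum over faces and vertex sets. This shows that \eqref{eq:facets} is at most $m\,\E[\psi(U)\sum_c\zeta_c]$, which is the first inequality.

\emph{Second inequality.} By Lemma~\ref{lem:SA}, the faces can be generated as follows. The $\ell_c$ are the cycle lengths of a uniform permutation of $[m]$. Given them, $(G_1,\dots,G_K,1-\sum_cG_c)$ is Dirichlet$(\ell_1,\dots,\ell_K,1)$. Let $C_\ell$ be the number of faces of length $\ell$. Then $Y=Y'+Y''$, with
\[
Y'=\sum_{c:\,\ell_c\ge3}(\zeta_c-\ell_c)+1-C_1,\qquad Y''=\sum_{c:\,\ell_c=2}(\zeta_c-2).
\]
Given the lengths, the negative moments of the Dirichlet law give $\E\zeta_c=\ell_c$ for $\ell_c\ge2$, so $Y'$ and $Y''$ are centred. For distinct faces of length at least $3$, they also give
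\[
\E\zeta_c\zeta_d=\frac{m-1}m\,\ell_c\ell_d,\qquad \E\zeta_c^2=\frac{m-1}m\Big(\ell_c^2+\frac{\ell_c^2}{\ell_c-2}\Big).
\]
Let $\ell_+=m-C_1-2C_2$ be the total length of these faces. The conditional variance of $\sum_{\ell_c\ge3}\zeta_c$ is then at most
\[
\sum_{\ell_c\ge3}\frac{\ell_c^2}{\ell_c-2}-\frac{\ell_+^2}m\le(m-\ell_+)+\sum_{\ell_c\ge3}\Big(2+\frac4{\ell_c-2}\Big).
\]
Since $\E C_\ell=1/\ell$, the right-hand side has mean at most $2+(2\log m-1)+3$. Adding $\Var\,C_1=1$, we get $\E Y'^2\le2\log m+5$.

If $\ell_c=2$, then $G_c$ has a conditional density at most $m^2x$ at $x$, so $\P(\zeta_c>x)\le2/x^2$. Thus $\E\zeta_c^{3/2}\le2^{3/4}+6\cdot2^{-1/4}\le3.6^{3/2}$. Minkowski's inequality, applied given the lengths, yields $\|Y''\|_{3/2}\le5.6\,\|C_2\|_2\le5$. Finally $\|\psi(U)-\E\psi(U)\|_3\le\sigma^{2/3}$, and H\"older's inequality concludes.
\end{proof}

\subsubsection{Proof of Theorem~\ref{th:mon}}\label{pf:mon}

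Let $\xi_1,\dots,\xi_m$ be the exchangeable sequence of \citet{blackwell1973} with parameter $N$. Given $\xi_1,\dots,\xi_i$, the next term is a fresh uniform variable with probability $N/(N+i)$, and equals each previous term with probability $1/(N+i)$. We first show that
\begin{equation}\label{eq:BM}
|\E\psi(\xi)-\E\psi(U)|\le\frac mN\big(\sqrt{2\log m}+12\big),\qquad\psi\in\mathcal C.
\end{equation}
The case $m=1$ is trivial, so let $m\ge2$. Both laws are invariant under $x\mapsto1-x$, and $1-\psi(1-\cdot)\in\mathcal C$. It is therefore enough to bound $\E\psi(\xi)-\E\psi(U)$ from above.

Let $Q$ be the following Markov kernel on $[0,1]^m$. Choose $i\in[m]$ uniformly. With probability $N/(N+m-1)$, \emph{refresh} $x_i$, that is, replace it by a new uniform variable. Otherwise replace it by $x_j$, for a uniformly chosen $j\ne i$. This is the Gibbs sampler of the law of $\xi$, which it leaves invariant. Moreover $Q$ maps $\mathcal C$ into $\mathcal C$. Put $\psi_t=Q^t\psi$ and $\sigma_t^2=\Var\,\psi_t(U)$.

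Run the chain for $t$ steps from $x$, and trace each final coordinate backwards through the copies. At each step, the traced coordinate is refreshed with probability
\[
\kappa=\frac N{m(N+m-1)}.
\]
Let $\mathcal A\subset[m]$ be the set of initial coordinates reached without meeting a refreshment. Then $\E|\mathcal A|\le m(1-\kappa)^t$. Given the random choices of the chain, the final state depends on $x$ only through $(x_i)_{i\in\mathcal A}$. This has two consequences.

First, the oscillation of $\psi_t$ is at most $\P(\mathcal A\neq\emptyset)$, which tends to $0$. Since $\E\psi_t(\xi)=\E\psi(\xi)$, we get $\E\psi_t(U)\to\E\psi(\xi)$.

Second, $\psi_t$ is symmetric, so it is a mixture of $U$-statistics of order $|\mathcal A|$ with kernels valued in $[0,1]$. A $U$-statistic of order $k$ has variance at most $k/m$ times that of its kernel \citep{hoeffding1948}. By Jensen's inequality,
\[
\sigma_t^2\le\frac{\E|\mathcal A|}{4m}\le\frac{(1-\kappa)^t}4,\qquad\text{hence}\qquad\sum_{t\ge0}\sigma_t\le\frac1\kappa,\quad\sum_{t\ge0}\sigma_t^{2/3}\le\frac{3\cdot4^{-1/3}}{\kappa}.
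\]
A refreshment preserves the law of $U$. Telescoping and applying Proposition~\ref{prop:tie}, we obtain
\begin{align*}
\E\psi(\xi)-\E\psi(U)&=\frac{m-1}{N+m-1}\sum_{t\ge0}\big(\E\psi_t(U_1,U_1,U_3,\dots,U_m)-\E\psi_t(U)\big)\\
&\le\frac mN\Big(\sqrt{2\log m+5}+15\cdot4^{-1/3}\Big).
\end{align*}
As $\sqrt5+15\cdot4^{-1/3}<12$, this proves \eqref{eq:BM}.

Now let $g(x)$ be $\lceil Nx\rceil/N$ clipped to $[1/N,1]$, for $x\in\mathbb R$. By \eqref{eq:Fhat}, $p$ is an i.i.d.\ sample from Dirichlet$(1,\dots,1)$ weights on $\{1/N,\dots,1\}$. It is thus a P\'olya urn, and it has the law of $g(\xi)$.

Symmetrise $\varphi\circ g$ and convolve it with a smooth product kernel of shrinking support. This gives elements of $\mathcal C$ that converge to the symmetrised function outside the hyperplanes $\{x_i=k/N\}$. These hyperplanes are null for $\xi$ and $U$, and both vectors are exchangeable. So \eqref{eq:BM} holds for $\varphi\circ g$. It remains to note that
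\[
0\le\E\varphi(U)-\E\varphi(g(U))\le\E\varphi(U)-\E\varphi\big((U+1/N)\wedge1\big)\le m/N,
\]
where the last step is a total variation bound.\qed

\subsubsection{Proof of Theorem~\ref{th:monlow}}\label{pf:monlow}

By monotonicity in $m$ we may assume $0<\lambda<\infty$, so that $m/n\to0$. Let $M=m+1$. For $x\in[0,1]^m$, sort the coordinates and add $x_0=0$ and $x_M=1$. Let $s_1\le\dots\le s_M$ be the increments of the greatest convex minorant of $j\mapsto x_j$ on $\{0,\dots,M\}$, and put
\[
\Theta(x)=\sum_{i=1}^M(Ms_i-1)^2 .
\]
If $x\le x'$, the two minorants are ordered and have the same endpoints. Then $s$ majorises $s'$, and $\Theta(x)\ge\Theta(x')$. For $z>\Phi^{-1}(1-\alpha)$, the test
\[
\varphi(q)=\ind{\Theta(h(q))\ge\log M+z\sqrt{3\log M}}
\]
is therefore non-increasing.

The $M$ spacings $D$ of $U$ are Dirichlet$(1,\dots,1)$. Given $D$, the spacings of $h(p)=F_n(U)$ are multinomial$(n;D)$ counts divided by $n$. Both vectors of spacings are exchangeable. We use Lemma~\ref{lem:SA} and the notation of Lemma~\ref{lem:cycles}, with $g=G$. Then $\Theta(U)$ has the law of $\Theta_0$, and $\Theta(h(p))$ has the law of
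\[
\sum_c\frac{(M\widehat G_c-\ell_c)^2}{\ell_c}=\Theta_0+2M\sum_c(f_c-1)(\widehat G_c-G_c)+\frac MnW .
\]
Given $(\ell,G)$, the middle term is centred, with variance at most
\[
\frac{4M^2}n\sum_cG_c(f_c-1)^2\le\frac{4M}n\,\Theta_0\max_cf_c=o_P(\log M).
\]
By Lemma~\ref{lem:cycles}, the last term is $(\lambda+o_P(1))\sqrt{\log M}$, and $\E\varphi(p)\to1-\Phi(z-\lambda/\sqrt3)$.

On the other hand, $h(U)$ is within $m/N\to0$ of $U$ in total variation, so $\E\varphi(U)\to1-\Phi(z)<\alpha$. Letting $z\downarrow\Phi^{-1}(1-\alpha)$ gives the lower bound. The last assertion follows from this bound, applied along subsequences, and from Theorem~\ref{th:mon}.\qed

\subsection{Proofs for Section~\ref{sec:nov}}

In the lower bounds, $\Fcal$ is uniform on $(0,1)$ and the novelty scores are deterministic.

\subsubsection{Proof of Proposition~\ref{prop:robust}}\label{pf:robust}

Let $a=a(F)$ and $b=b(F)$. We may assume $a<\infty$ and $b>0$. The c.d.f.\ $\bar F(t)=\min\{at,1-b(1-t)\}$ satisfies $\bar F\ge F$ and has a density $f$ with values in $[b,a]$. By Lemma~\ref{lem:transport}, we can write $q_i=\tau(X_i)$ for $i\in\cH$, where the $X_i$ are i.i.d.\ with density $f$ and $\tau(x)\ge x$.

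Mark each $i\in\cH$ independently with probability $b/f(X_i)$, and let $\cH'$ be the marked set. Given $\cH'$, the coordinates of $q$ are still independent, and $X_i$ is uniform for $i\in\cH'$. The conditional law of $q$ thus belongs to $\cP(\cH')$, and $\E\,\FDP(\cR(q),\cH')\le\alpha$.

Conversely, given the $X_i$ and $\cR(q)$, each null is marked with probability at least $b/a$. Hence $\E\,\FDP(\cR(q),\cH')\ge(b/a)\,\E\,\FDP(\cR(q),\cH)$.\qed

\subsubsection{Proof of Theorem~\ref{th:fdr}}\label{pf:fdr}

For $\delta\in(0,1)$ and a c.d.f.\ $F$ on $[0,1]$, let
\[
e_\delta(t)=\min\{(1+\delta)t,\,1-(1-\delta)(1-t)\},\qquad\eta_\delta(F)=\sup_{t\in[0,1]}\big(F(t)-e_\delta(t)\big)\ge0 .
\]

\begin{lemma}\label{lem:reduce}
Suppose that, given some $\sigma$-field, the $p$-values are independent and the null ones have c.d.f.\ $F$. If $m\,\E\eta_\delta(F)\le r/\delta$ for all $\delta\in(0,1)$, then every $\alpha$-FDR procedure has FDR at most $\alpha+2\sqrt{2\alpha r}+r\le(\sqrt\alpha+\sqrt{2r})^2$.
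\end{lemma}

\begin{proof}
Move the lowest $\eta_\delta(F)$ of the mass of $F$ to the point $1$. The new c.d.f.\ equals $(F-\eta_\delta(F))_+\le e_\delta$ on $[0,1)$, so its value of $\Lambda$ is at most $(1+\delta)/(1-\delta)$. The conditional law of the $m$ $p$-values has changed by at most $m\eta_\delta(F)$ in total variation. By Proposition~\ref{prop:robust}, the FDR is at most
\[
\alpha\frac{1+\delta}{1-\delta}+\frac r\delta=\alpha+2\alpha x+r+\frac rx,\qquad x=\frac\delta{1-\delta}.
\]
Take $x=\sqrt{r/(2\alpha)}$.
\end{proof}

\emph{Upper bound.} By \eqref{eq:Fhat},
\[
\eta_\delta(\widehat F)\le\max_{0\le k\le N}\big(V_k-(1+\delta)k/N\big)+\max_{0\le j\le N}\big((1-\delta)j/N-(1-V_{N-j})\big).
\]
The sequence $(1-V_{N-j})_j$ has the law of $(V_j)_j$, so Lemma~\ref{lem:kingman} gives $\E\eta_\delta(\widehat F)\le1/(\delta N)$. Apply Lemma~\ref{lem:reduce} with $r=m/N$.

\emph{Lower bound.} By monotonicity in $m$, assume $r\le1$. Let
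\[
\nu=-\log(1-\alpha),\quad k=\lfloor\nu/r\rfloor+1,\quad s=k/N,\quad m'=\lfloor-\nu/\log(1-s)\rfloor .
\]
Then $1-(1-s)^{m'}\le\alpha$. Also $m'/n\to\nu/k<r$, so $m'<m$ eventually. If $q_m\le s$, reject $\{i\le m':q_i\le s\}$. Otherwise reject $\{1\}$ with probability $\alpha$. Conditioning on $q_m$ shows that this is an $\alpha$-FDR procedure.

Take $\cH_0=[m-1]$ and a novelty with $U_m=u:=(k+\sqrt k)/N$. Then $p_m\le s$ if and only if $V_k>u$. On this event, the conditional FDR is $1-(1-V_k)^{m'}\ge1-(1-u)^{m'}$. Outside it, the conditional FDR is $\alpha$. The lower limit of the FDR is therefore at least
\[
\alpha+\P(\Gamma_k>k+\sqrt k)\,(1-\alpha)\big(1-e^{-\nu/\sqrt k}\big).
\]
The probability is bounded below uniformly in $k$, by the central limit theorem. By concavity, $1-e^{-\nu/\sqrt k}\ge\alpha/\sqrt k\ge\alpha\sqrt{r/(\nu+1)}$.\qed

\subsubsection{Proof of Theorem~\ref{th:exact}}\label{pf:exact}

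\emph{Upper bound in \eqref{eq:exact}.} Given $\cG$, the null $p_i^{(J)}$ have c.d.f.\ $F(t)=V_{\lfloor Nt\rfloor\wedge(N-J)}$ on $[0,1)$. With $\mathcal T=\{k/N:k\in[N-J]\}$, we have
\[
a(F)=1\vee\max_{s\in\mathcal T}\frac{F(s)}s,\qquad b(F)=1\wedge\min_{t\in\mathcal T}\frac{1-F(t)}{1-t}.
\]
Thus $\Lambda(F)=\Lambda_{n,J}$, and Proposition~\ref{prop:robust} applies given $\cG$.

\emph{Lower bound in \eqref{eq:exact}.} Define
\[
\rho(F)=\max_{s,t\in\mathcal T,\ s\le t}\frac{F(s)(1-t)}{s(1-F(t))}.
\]
If $\Lambda(F)=1$, then almost surely $F(t)<t$ on $\mathcal T$, so $\rho(F)<1$. If $\Lambda(F)>1$, then $a=a(F)>1$ and $b=b(F)<1$ are attained at some $s,t\in\mathcal T$. These points satisfy $as\le1-b(1-s)$ and $1-b(1-t)\le at$, which forces $s\le t$. In this case $\rho(F)=\Lambda(F)$.

Fix $\varepsilon>0$, let $m=3\mu$, and split $[m]$ into blocks $I_1,I_2,I_3$ of size $\mu$. Let $F_\mu$ be the empirical c.d.f.\ of $(q_i)_{i\in I_1}$. If $F_\mu$ equals $1$ somewhere on $\mathcal T$, or if $\rho(F_\mu)\le1$, reject a fixed element of $I_2$ with probability $\alpha$. Otherwise let $(s,t)$ attain $\rho(F_\mu)$, and set
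\[
\theta=\frac{s(1-F_\mu(t))}{\alpha(1-t)}=\frac{F_\mu(s)}{\alpha\rho(F_\mu)},\quad k_2=\lfloor\sqrt\mu\rfloor,\quad k_3=\mu\wedge\big\lceil k_2\big((1+\varepsilon)\theta-F_\mu(s)\big)_+\big\rceil .
\]
Let $I$ consist of the first $k_2$ elements of $I_2$ and the first $k_3$ elements of $I_3$. Reject $\{i\in I:q_i\le s\}$ if
\begin{equation}\label{eq:storey}
\frac s{1-t}\big(1+\#\{i\in I:q_i>t\}\big)\le\alpha\,\#\{i\in I:q_i\le s\},
\end{equation}
and reject nothing otherwise.

This is an $\alpha$-FDR procedure, by the argument of \citet{storey2004}. Indeed, take a law in $\cP(\cH)$, condition on the block $I_1$, and let $m'=|I\cap\cH|\geq 1$. By \eqref{eq:storey}, the conditional FDR is at most
\[
\frac{\alpha(1-t)}s\sum_{i\in I\cap\cH}\E\frac{\ind{q_i\le s}}{1+\#\{j\in I\cap\cH\setminus\{i\}:q_j>t\}}\le\alpha(1-t)\,m'\,\E\frac1{1+\mathrm{Bin}(m'-1,1-t)}\le\alpha .
\]

Now take $\cH_0=I_1\cup I_2$, and give the novelties the score $2$, so that their $p$-values equal $1/N\le s$. Condition on the calibration sample and let $\mu\to\infty$. On the finite set $\mathcal T$ we have $0<F<1$ and $F_\mu\to F$. If $\Lambda(F)=1$, the conditional FDR tends to $\alpha$.

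If $\Lambda(F)>1$, then $\theta$ stays bounded away from $0$ and $\infty$. After division by $k_2$, the two sides of \eqref{eq:storey} are $\alpha\theta+o_P(1)$ and $\alpha\max\{F_\mu(s),(1+\varepsilon)\theta\}+o_P(1)$. So \eqref{eq:storey} holds with probability tending to one, and the FDP equals
\[
\frac{F_\mu(s)}{\max\{F_\mu(s),(1+\varepsilon)\theta\}}+o_P(1)=1\wedge\frac{\alpha\Lambda(F)}{1+\varepsilon}+o_P(1).
\]
Dominated convergence and $\varepsilon\downarrow0$ give \eqref{eq:exact}.

\emph{Part (i).} By Lemma~\ref{lem:sup}, we may realise $A$ as $\sup_{k\ge1}\Gamma_k/k$. Then $\Lambda_{n,J}\le A(1+D)$, where $D=\max_{J\le j\le N}(j/\Gamma'_j-1)_+$. The sequence $\Gamma_j'/j$ is a reverse martingale and $x\mapsto(1/x-1)_+$ is convex. By Doob's inequality, for $J\ge10$,
\[
\E D^2\le4\,\E\Big(\frac J{\Gamma_J}-1\Big)^2=\frac{4(J+2)}{(J-1)(J-2)}\le\frac{20}{3J}.
\]
The Cauchy--Schwarz inequality gives $\E\Lambda_{n,J}\le\pi^2/6+(\pi/\sqrt3)\sqrt{20/(3J)}\le\pi^2/6+5/\sqrt J$.

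\emph{Parts (ii) and (iii).} By the law of large numbers, the terms of $\Lambda_{n,J}$ with $k>N/2$ or $j>N/2$ tend to $1$ uniformly, in probability. In (ii), so do all the terms of the denominator. The terms with $k\le N/2$ and those with $j\le N/2$ involve disjoint sets of exponential variables. By Lemma~\ref{lem:sup}, $\Lambda_{n,J}$ thus converges in law to $A$ in (ii), and to $A/\omega'$ in (iii). The equivalents as $\alpha\to0$ follow by dominated convergence, using $A\ge1$ and $\E[1\wedge x/\omega']=x(1+\log(1/x))$ for $x\le1$.\qed

\subsubsection{Proof of Theorem~\ref{th:weight}}\label{pf:weight}

Mark each null point $Z$ with probability $b/(dP_0/dP^w)(Z)\ge b/a$. Given the marks, the marked points are i.i.d.\ with law $P^w$, and the others can be treated as novelties. As in Section~\ref{pf:robust}, it is then enough to consider the case $P_0=P^w$.

The variable $u(z)=P^w(S\ge S(z))$ is uniform under $P^w$. For $v\in[0,1]$, define
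\[
\Omega(v)=\frac1n\sum_{k\in[n]}w(Z_k)\ind{u(Z_k)\le v},\qquad\bar\Omega(v)=\frac{\Omega(v)}{\Omega(1)},
\]
with $\bar\Omega\equiv1$ if $\Omega(1)=0$. A null $p$-value satisfies $p_i^w\ge\bar\Omega(u(Z_{n+i}))$ almost surely. Its conditional c.d.f.\ $F$, given the calibration points and the novelties, therefore satisfies $\eta_\delta(F)\le\sup_v(v-e_\delta(\bar\Omega(v)))_+$. Put $c_\pm=1\pm\delta/2$. Since $\Omega=\Omega(1)\bar\Omega$ and $0\le\bar\Omega\le1$,
\begin{align*}
\eta_\delta(F)\le{}&\big(c_+\Omega(1)-1-\delta\big)_++\big(1-\delta-c_-\Omega(1)\big)_+\\
&+\sup_v\big(v-c_+\Omega(v)\big)+\sup_v\big(c_-(\Omega(1)-\Omega(v))-(1-v)\big).
\end{align*}
We have $\E\Omega(1)=1$, $\Var\,\Omega(1)\le B/n$ and $(x-\delta/2)_+\le x^2/(2\delta)$. The first two terms thus have total mean at most $(9/8+1/2)B/(n\delta)$.

For the third term, let $\widetilde U_k=u(Z_k)/B$ with probability $w(Z_k)/B$, and let $\widetilde U_k$ be uniform on $(1/B,1]$ otherwise. These variables are i.i.d.\ uniform. Their empirical c.d.f.\ $\widetilde F$ satisfies $\Omega(v)=B\,\E[\widetilde F(v/B)\mid Z_1,\dots,Z_n]$. By Jensen's inequality and Lemma~\ref{lem:kingman}, the third term has mean at most
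\[
B\,\E\max_{k\in[N]}\Big(V_k-c_+\frac{k-1}n\Big)\le\frac BN\Big(\frac1\delta+\frac32\Big).
\]
The same construction with $1-u$ in place of $u$ bounds the mean of the fourth term by
\[
B\,\E\max_{0\le k\le n}\Big(c_-\frac kn-V_k\Big)\le\frac BN\Big(\frac1\delta+1\Big).
\]
Altogether $\E\eta_\delta(F)\le8B/(n\delta)$. Apply Lemma~\ref{lem:reduce} with $r=8Bm/n$.\qed

\subsubsection{Proof of Theorem~\ref{th:all}}\label{pf:all}

Let $\beta_m(\alpha,f)$ be the largest power of a level-$\alpha$ test of the uniform law against the density $f$, based on $m$ i.i.d.\ observations. It is non-decreasing in $m$. By monotonicity of $\Err^*_{n,m}$ in $m$, it is enough to prove the limit for $0<\lambda<\infty$. In that case $m/n\to0$ and $\log N\sim\log m$.

\emph{Upper bounds.} Let $\bar F$ be the least concave majorant of $\widehat F$, and let $f>0$ be its density. By Lemma~\ref{lem:transport}, given $\cG$, the null $p$-values have the law of $(\tau(X_i))_i$, where the $X_i$ are i.i.d.\ with density $f$ and $\tau(x)\ge x$. If the $X_i$ were uniform, the law of $p$ would lie in $\cP(\cH_0)$. Viewed as a function of $(X_i)_{i\in\cH_0}$, the loss $L(p)$ is thus a test of level $\alpha$. Hence
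\[
\E[L(p)\mid\cG]\le\beta_m(\alpha,f).
\]
The triangle inequality in $L^2$ and the subadditivity of the squared Hellinger distance give
\[
\beta_m(\alpha,f)^{1/2}\le\sqrt\alpha+\Big(m\int(\sqrt f-1)^2\Big)^{1/2}\le\sqrt\alpha+\Big(m\int(f-1)^2\Big)^{1/2}.
\]
Apply Lemma~\ref{lem:SA} to the opposites of the spacings of $V$, and use the notation of Lemma~\ref{lem:cycles} with $M=N$. In law, $f$ takes the value $f_c$ on a set of measure $\ell_c/N$. So $\int(f-1)^2$ has the law of $\Theta_0/N$, whose mean is at most $\log(N)/N$. Minkowski's inequality gives the finite-sample bound.

Lemma~\ref{lem:cycles} also shows that $m\int(f-1)^2\to\lambda$ and $m\int(f-1)^4\to0$ in probability. By Lemma~\ref{lem:lan}, $\E\beta_m(\alpha,f)\to\Psi_\alpha(\sqrt\lambda)$.

\emph{Lower bound.} Let $M=\lfloor m/\log m\rfloor$, $m_0=m-M+1$ and $\cH_0=[m_0]$. Place the novelties at $U_{m_0+i}=i/M$, for $i\in[M-1]$.

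For $q\in[0,1]^m$, put $y_i=h(q_{m_0+i})$, with $y_0=0$ and $y_M=1$. Set $L(q)=0$ unless $y$ is non-decreasing, takes values in $n^{-1}\mathbb Z$, and has $y_1>0$. In the remaining case, let $(j_c)$ be the vertices of the greatest convex minorant of $i\mapsto y_i$, with face lengths $\ell_c$ and increments $\widehat G_c>0$. Define the non-increasing density
\[
f_y=\frac{\ell_c}{M\widehat G_c}\quad\text{on }(y_{j_{c-1}},y_{j_c}],
\]
extended by continuity at $0$. Let $\varphi_y$ be the Neyman--Pearson test of the uniform law against $f_y$, at level $\alpha-m/N$, for $m_0$ observations and with constant randomisation. It is a non-increasing function of the observations. Set
\[
L(q)=\varphi_y\big(h(q_1),\dots,h(q_{m_0})\big).
\]
Conditioning on $y$, and using monotonicity and the property of $h$ stated after \eqref{eq:h}, we get $\E L(q)\le\alpha$ on $\cP(\cH_0)$.

For $q=p$ we have $y_i=F_n(i/M)$, and $\P(y_1>0)\to1$ because $n/M\to\infty$. A null satisfies $h(p_i)=F_n(U_i)\le y_{\lceil MU_i\rceil}$. Given the calibration sample, this upper bound lies in $(y_{j_{c-1}},y_{j_c}]$ with probability $\ell_c/M$, which is the mass of that interval under $f_y$. On $\{y_1>0\}$, it follows that
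\[
\E[L(p)\mid\cG]\ge\beta_{m_0}(\alpha-m/N,f_y).
\]
The right-hand side depends only on the slopes of the minorant, and the increments of $y$ are exchangeable multinomial counts divided by $n$. By Lemma~\ref{lem:SA}, we may therefore take $(\ell_c,\widehat G_c)$ as in Lemma~\ref{lem:cycles} with $g_c=\ell_c/M$. Put $r_c=M\widehat G_c/\ell_c$. Then
\[
\E\sum_c(r_c-1)^2\le\frac Mn\,\E\sum_c\frac1{\ell_c}\to0 .
\]
Hence $\sup|f_y-1|\to0$ in probability, and
\[
m_0\int(f_y-1)^2=m_0\sum_c\frac{\ell_c}M\frac{(r_c-1)^2}{r_c}=(1+o_P(1))\frac{m_0W}n\to\lambda
\]
in probability, since $m_0\sim m$ and $\log M\sim\log m$. Lemma~\ref{lem:lan} gives $\liminf\E L(p)\ge\Psi_\alpha(\sqrt\lambda)$.\qed

\section{Conclusion}

The calibration size needed to treat conformal $p$-values as independent is $m$, $m\sqrt{\log m}$ or $m\log m$, according to the guarantee that has to be preserved. FDR control is the most robust of the three. After a mild rounding, it holds up to a universal constant for every procedure and every number of tests.

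Some questions remain open. When $m\sqrt{\log m}/n\to\lambda$, we only place $\Lev^*_{n,m}$ asymptotically between $\Psi_\alpha(\lambda/\sqrt3)$ and $\alpha+\sqrt2\lambda$. The exact limit of $\FDR^*_{n,m}$ when $m/n$ converges to a positive constant is not identified either. Finally, Section~\ref{sec:nov} does not cover scores trained on the test sample, or procedures whose guarantee requires more than super-uniformity of the nulls.

\appendix

\section{Convex minorants and random permutations}

\begin{lemma}\label{lem:SA}
Let $X_1,\dots,X_M$ be exchangeable, and let $s_1,\dots,s_M$ be the increments of the greatest convex minorant of $j\mapsto X_1+\dots+X_j$ on $\{0,\dots,M\}$. Take an independent uniform permutation of $[M]$. For each cycle $c$, let $\ell_c$ be its length and $G_c=\sum_{i\in c}X_i$.

Then the multiset $\{s_i\}$ has the law of the multiset in which each $G_c/\ell_c$ is repeated $\ell_c$ times. If almost surely no two subsets of the $X_i$ have the same average, then the unordered collection of the lengths and increments of the faces has the law of $\{(\ell_c,G_c)\}$.
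\end{lemma}

Without equal averages, this is the classical result of Sparre Andersen and Spitzer \citep[Theorem~1]{abramson2011}. The general case follows by adding i.i.d.\ Gaussian noise of vanishing variance, since both multisets depend continuously on $X$.

We also use the following standard facts on a uniform permutation of $[M]$, $M\ge2$, with $K$ cycles of which $C_\ell$ have length $\ell$ \citep[Chapter~1]{arratia2003}. We have $\E C_\ell=1/\ell$ for $\ell\le M$, $\Var\,C_1=1$ and $\E C_2^2\le3/4$. In particular $\E\sum_c1/\ell_c\le\pi^2/6$. As $M\to\infty$, $(K-\log M)/\sqrt{\log M}$ converges in law to $\mathcal N(0,1)$.

\begin{lemma}\label{lem:cycles}
Let $\ell_1,\dots,\ell_K$ be the cycle lengths of a uniform permutation of $[M]$. Given them, let $G$ be Dirichlet$(\ell_1,\dots,\ell_K)$. Put $f_c=MG_c/\ell_c$ and $\Theta_0=\sum_c\ell_c(f_c-1)^2$. Then $\E\Theta_0\le\log M$, and the following hold as $M\to\infty$.
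\begin{itemize}
\item[(a)] $(\Theta_0-\log M)/\sqrt{3\log M}$ converges in law to $\mathcal N(0,1)$. Moreover $\sum_c(f_c-1)^2$ and $\sum_c\ell_c(f_c-1)^4$ are $O_P(1)$.
\item[(b)] Let $g$ be either $G$ or $(\ell_c/M)_c$. Given $(\ell,g)$, let $n\widehat G$ be multinomial$(n;g)$, with $M/n\to0$. Then $W=\sum_c(M/\ell_c)\,n(\widehat G_c-g_c)^2$ satisfies $W/\log M\to1$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
Given the lengths, $\E[\ell_c(f_c-1)^2]=(M-\ell_c)/(M+1)$. Hence $\E\Theta_0\le\E K-1\le\log M$ and $\E\sum_c(f_c-1)^2\le\pi^2/6$.

(a) Write $G_c=\gamma_c/\Gamma$, where the $\gamma_c$ are conditionally independent Gamma$(\ell_c)$ variables and $\Gamma=\sum_c\gamma_c$. Then $M/\Gamma=1+O_P(M^{-1/2})$ and
\[
\Theta_0=\Big(\frac M\Gamma\Big)^2\Big(\sum_c\frac{(\gamma_c-\ell_c)^2}{\ell_c}-\frac{(\Gamma-M)^2}M\Big).
\]
The summands have conditional mean $1$, variance $2+6/\ell_c$ and uniformly bounded third moments. By Lyapunov's theorem, their sum minus $K$, divided by $\sqrt{2\log M}$, is asymptotically standard Gaussian given the lengths. The fluctuations of $K$ add $\log M$ to the variance, which gives the limit. Finally,
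\[
\sum_c\ell_c(f_c-1)^4\le8\Big(\frac M\Gamma\Big)^4\Big(\sum_c\ell_c\Big(\frac{\gamma_c}{\ell_c}-1\Big)^4+M\Big(\frac\Gamma M-1\Big)^4\Big),
\]
and the $c$-th summand on the right has conditional mean at most $9/\ell_c$.

(b) Put $d_c=Mg_c/\ell_c$. In both cases $\sum_c(d_c-1)^2=O_P(1)$. Given $(\ell,g)$, we have $W=|n^{-1/2}\sum_{k\le n}X_k|^2$ for i.i.d.\ centred vectors $X_k$. Their covariance matrix is dominated by $\mathrm{diag}(d_c)$, and $\E|X_1|^4\le16M\sum_cd_c/\ell_c$. The conditional mean of $W$ is $\sum_cd_c(1-g_c)=K+O_P(\sqrt K)$. Its conditional variance is at most
\[
2\,\E\langle X_1,X_2\rangle^2+\frac{\E|X_1|^4}n\le2\sum_cd_c^2+\frac{16M}n\sum_c\frac{d_c}{\ell_c}=O_P(K).
\]
Chebyshev's inequality concludes.
\end{proof}

\section{Useful lemmas}

\begin{lemma}\label{lem:transport}
Let $F\le\bar F$ be c.d.f.'s on $[0,1]$, where $\bar F$ is continuous and strictly increasing with $\bar F(0)=0$. Then $\tau(x)=\inf\{t\in[0,1]:F(t)\ge\bar F(x)\}$ satisfies $\tau(x)\ge x$, and it maps the law $\bar F$ to the law $F$.
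\end{lemma}

\begin{proof}
If $t<x$, then $F(t)\le\bar F(t)<\bar F(x)$. The second claim is the quantile transform.
\end{proof}

\begin{lemma}\label{lem:kingman}
For $\delta>0$, both $\E\max_{0\le k\le N}(V_k-(1+\delta)k/N)$ and $\E\max_{0\le k\le N}((1-\delta)k/N-V_k)$ are at most $1/(2\delta N)$.
\end{lemma}

\begin{proof}
Since $\Gamma_N$ is independent of $V$, we have $NV_k=\E[\Gamma_k\mid V]$. By Jensen's inequality, $N$ times either quantity is at most the expected supremum of a random walk started at $0$, with steps of mean $-\delta$ and variance $1$. This supremum has mean at most $1/(2\delta)$ \citep{kingman1962}.
\end{proof}

\begin{lemma}\label{lem:sup}
The variable $\sup_{k\ge1}\Gamma_k/k$ has the law of $A=\log(1/\omega)/(1-\omega)$, and $\E A=\pi^2/6$, $\E A^2=\pi^2/3$. The variable $\inf_{k\ge1}\Gamma_k/k$ is uniform on $(0,1)$.
\end{lemma}

\begin{proof}
These facts are classical. Let $x>1$. We have $\Gamma_k>kx$ for some $k$ if and only if a random walk with steps Poisson$(x)-1$ reaches $-1$. This has probability $v\in(0,1)$, the solution of $v=e^{-x(1-v)}$. Equivalently $x=\log(1/v)/(1-v)$, which is a decreasing function of $v$. This identifies the law, and the moments follow by expanding $(1-v)^{-1}$ and $(1-v)^{-2}$ in power series.

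The last claim is the ballot theorem \citep{takacs1967}: a Poisson process of rate $x<1$ stays below the diagonal forever with probability $1-x$.
\end{proof}

\begin{lemma}\label{lem:lan}
Let $f_m$ be densities on $[0,1]$ with $m\int(f_m-1)^2\to\lambda\in(0,\infty)$ and $m\int(f_m-1)^4\to0$. If $\alpha_m\to\alpha$, then $\beta_m(\alpha_m,f_m)\to\Psi_\alpha(\sqrt\lambda)$. For random $f_m$, the same holds with convergence in probability throughout.
\end{lemma}

\begin{proof}
Under the uniform law, put $X_i=f_m(U_i)-1$. By Lyapunov's theorem, $\sum_iX_i$ converges in law to $\mathcal N(0,\lambda)$. Also $\sum_iX_i^2\to\lambda$ and $\max_i|X_i|\to0$ in probability. The log-likelihood ratio $\sum_i\log(1+X_i)$ thus converges to $\mathcal N(-\lambda/2,\lambda)$. By Le Cam's first and third lemmas \citep[Chapter~6]{vdv1998}, it converges to $\mathcal N(\lambda/2,\lambda)$ under the alternative. The Neyman--Pearson lemma gives the limit. The random case follows by passing to almost surely convergent subsequences.
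\end{proof}

\end{document}
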